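# The capacity of the massive MIMO downlink with imperfect channel knowledge

Claude

*Autonomous unpublished manuscript*

**Abstract.** The capacity region of the multi-antenna broadcast channel is unknown when the transmitter has only a noisy channel estimate. We determine it up to an average per-user error that vanishes as the number of users grows. Consider a cellular network with $K$ users, proportionally many antennas and fixed power. Dirty-paper coding on the estimates, with the estimation error treated as noise, comes within $O(K^{-1/3}\log^{2/3}K)$ nats per user of every achievable rate vector. The converse covers all codes, every coherence length, and receivers that know the true channel. A similar bound holds for arbitrarily correlated Gaussian errors. We use it to compute the limit of the least power with which any scheme can deliver given rates, both with full base-station cooperation and without cross-cell channel knowledge. Above an explicit rate ceiling, the required power is at least $\exp(cK^{1/3})$.

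## 1. Introduction

Sanguinetti, Couillet and Debbah [1] ask how much power a large cellular network needs to deliver given rates, and how this depends on cooperation and on the quality of channel state information (CSI). They answer the question for one family of schemes: linear precoders designed for perfect CSI, with the estimates substituted for the channels. The minimum over all schemes is governed by the capacity region of the fading broadcast channel with imperfect transmitter CSI, which is a long-standing open problem.

### Previous results

* **Perfect CSI.** Dirty-paper coding (DPC) achieves the capacity region (Weingarten, Steinberg and Shamai [2]).
* **Converses with imperfect CSI.** Lapidoth, Shamai and Wigger [3] showed that a fixed estimation error reduces the degrees of freedom. Davoodi and Jafar [4] showed that they collapse to one; see [5] for refinements. These results concern power $P\to\infty$ with $K$ fixed and have $o(\log P)$ remainders. They do not determine the rate per user at a given power.
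* **Finite power.** Many achievable regions are known, including DPC with the error treated as noise [6, 7]. Rate splitting improves on DPC in small systems [8]. The upper bounds commonly used in massive MIMO apply to a given linear precoder [9].
* **Large networks.** The works [1, 10, 11, 12] analyze or optimize linear precoders. Huh et al. [13] analyze DPC with perfect CSI inside each cooperating cluster, and assume that interference between clusters is treated as noise.

To my knowledge, no earlier converse matches an achievable rate to first order in $K$ when the power and the estimation error are fixed.

### What is new

Theorem 1 gives such a converse for the whole capacity region, with an explicit non-asymptotic gap. Theorem 3 then solves the power minimization problem over all codes. The achievable scheme and the random matrix limits are standard.

The converse has three steps.

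1. Reveal a small amount of information about the codeword, chosen so that no single receiver's observation can appreciably change the conditional covariance of its error term.
2. Show that the error term then acts as independent Gaussian noise, even for a receiver that knows the error. This estimate is uniform in the code length.
3. Apply the perfect-CSI converse [2] to the resulting channel.

Step 1 is in the spirit of the pinning lemma of Montanari and of Raghavendra and Tan, and of the decompositions in [14]. Step 2 combines Gyöngy's mimicking theorem [15] with a device of Eldan, Mikulincer and Zhai [16] that converts a martingale into a drift.

## 2. Model and results

Logarithms are natural and Gaussian variables are circularly symmetric. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Frobenius norm.

### 2.1 The channel

There are $N$ transmit antennas and $K$ single-antenna users. In a block of $T$ channel uses, user $k$ receives
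$$Y_k=(A_k+E_k)X+Z_k,\qquad X\in\mathbb C^{NT},\quad Z_k\sim\mathcal{CN}(0,I_T).$$
A state $\omega$ represents the transmitter's knowledge and determines the matrices $A_k$. Given $\omega$, the error $E_k$ is a centered Gaussian matrix with
$$\mathbb E[E_k^*E_k\mid\omega]\preceq sI$$
for a constant $s>0$. Its correlations are otherwise arbitrary. The tuples $(\omega,E_1,\dots,E_K)$ are i.i.d. across blocks, and the noise is independent of everything else. Put
$$\Phi_k(C)=\mathbb E[E_kCE_k^*\mid\omega],\qquad \alpha(\omega)=s+\frac1K\sum_k\|A_k\|^2,$$
and assume $\alpha:=\mathbb E\,\alpha(\omega)<\infty$. Note that $\operatorname{tr}\Phi_k(C)\le s\operatorname{tr}C$ for $C\succeq0$.

A code for $m$ blocks maps independent uniform messages $W_1,\dots,W_K$ and all $m$ states to an input of expected energy at most $mTP$. Receiver $k$ knows all the states and its own errors. There is no feedback. Let $\mathcal C(P)$ be the capacity region, in nats per channel use.

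**The cellular case.** Here the antennas are divided among $L$ base stations, $A_k=I_T\otimes a_k^*$ and $E_k=I_T\otimes e_k^*$. The entries of $e_k$ are independent, with variance $s_{lk}\le s$ at base station $l$. Then
$$\Phi_k(C)=\sum_l s_{lk}Q_l(C),$$
where $Q_l(C)$ is the sum, over the antennas of base station $l$, of the $T\times T$ principal submatrices of $C$ belonging to those antennas.

This is the model of [1]. With path gain $d$, CSI parameter $\tau$ and noise power $\sigma^2$, an entry of $a_k$ has variance $(1-\tau^2)d/\sigma^2$, and an entry of $e_k$ has variance $\tau^2d/\sigma^2$.

### 2.2 The capacity region

For covariances $B=(B_1,\dots,B_K)$ and an encoding order $\pi$, define
$$\Xi_k=I+\Phi_k\Big(\sum_jB_j\Big)+\sum_{j\text{ after }k}A_kB_jA_k^*,\qquad
\rho_k(\omega;B,\pi)=\frac1T\log\det\big(I+\Xi_k^{-1}A_kB_kA_k^*\big).$$
Let $(B,\pi)$ range over measurable functions of $\omega$ with finitely many values. Let $\mathcal D$ be the closed convex hull of the pairs $(R,P)$ with
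$$0\le R_k\le\mathbb E\rho_k,\qquad P\ge\frac1T\,\mathbb E\sum_k\operatorname{tr}B_k .$$
Put $\mathcal D(P)=\{R:(R,P)\in\mathcal D\}$. This is the region of DPC with the error treated as noise.

**Theorem 1.** *Let $P>0$ and $\Lambda=\log\big(K(2+6\alpha P)\big)$. Let*
$$\chi=3(1+sP)(3+\log N)\ \text{ in general},\qquad\text{or}\qquad \chi=L\log(3+3sP)\ \text{ in the cellular case}.$$
*Suppose that $\varepsilon:=(\chi\Lambda^2/K)^{1/3}\le1/2$. Then $\mathcal D(P)\subseteq\mathcal C(P)$, and for every $R\in\mathcal C(P)$ there is $R'\in\mathcal D(P)$ with $R'\le R$ and*
$$\frac1K\sum_{k=1}^K(R_k-R_k')\le5\varepsilon .$$

The bound does not depend on $T$. In the regime of [1], $L$, $s$ and $P$ are bounded and $\alpha=O(K)$. The sum capacity then has order $K$, while the total gap is $O(K^{2/3}\log^{2/3}K)$. Thus rate splitting, interference alignment, structured codes and receiver knowledge of the errors give no first-order gain over $\mathcal D(P)$. The per-user gap still vanishes if $P$ grows with $\log P=o(K^{1/3})$.

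Theorem 1 allows joint transmission, as in the CoMP configuration of [1]. It also covers the counterpart of their single-cell configuration.

**Corollary 2.** *In the cellular case, suppose that each $a_k$ vanishes outside a fixed base station serving user $k$. Then $\mathcal D(P)$ is achievable without sharing messages between base stations. Hence, under the hypothesis of Theorem 1, per-cell DPC with coordinated covariances and inter-cell interference treated as noise is optimal to within $5\varepsilon$ per user on average, even against schemes that share all messages.*

### 2.3 The minimum power

Consider the cellular case with $M$ antennas at each of $L$ base stations. There are $J$ classes of users, and class $c$ has $\beta_cM$ members. At base station $l$, a user in class $c$ has estimate entries $\mathcal{CN}(0,\hat s_{lc})$ and error variance $s_{lc}>0$. All entries are independent. Missing cross-cell CSI is expressed by $\hat s_{lc}=0$. These parameters are fixed as $M\to\infty$.

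For $r\in\mathbb R_+^J$, let $P_M(r)$ be the infimum of the powers at which every user of every class $c$ can be given rate $r_c$.

For $\mu\in\mathbb R_+^J$, label the classes so that $\mu_1\ge\dots\ge\mu_J\ge\mu_{J+1}=0$. With $p,q,\eta\in(0,\infty)^L$ and $\lambda\in\mathbb R_+^J$, define
$$F(\lambda,q)=\sum_{j=1}^J(\mu_j-\mu_{j+1})\min_\eta\Big\{\sum_{c\le j}\beta_c\log\Big(1+\lambda_c\sum_l\frac{\hat s_{lc}\eta_l}{q_l}\Big)+\sum_l(\eta_l-1-\log\eta_l)\Big\},\tag{1}$$
$$G(q,z)=\max_\lambda\Big[F(\lambda,q)-\sum_c\beta_cz_c\lambda_c\Big],\qquad z_c(p)=1+\sum_ls_{lc}p_l,$$
$$\Omega_\infty(\mu)=\sup_p\inf_q\Big[G(q,z(p))+\sum_l(q_l-1)p_l\Big],\qquad
P_\infty(r)=\sup_{\mu\ge0}\Big[\sum_c\beta_c\mu_cr_c-\Omega_\infty(\mu)\Big].$$
Let $\mathcal F=\{r\in\mathbb R_+^J:P_\infty(r)<\infty\}$.

**Theorem 3.** *Assume either that $T=1$, or that $L=1$ and $T=T(M)$ is arbitrary.*

1. *If $r$ is in the interior of $\mathcal F$, then $P_M(r)\to P_\infty(r)$.*
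2. *If $r$ is outside the closure of $\mathcal F$, then $P_M(r)\ge\exp(c_0M^{1/3})$ for some $c_0>0$ and all large $M$.*

**Corollary 4.** *Take one cell with $K/N=\beta$, common parameters $d$ and $0<\tau<1$, a common target rate $r>0$, and any coherence length. Let $\gamma>0$ solve*
$$r=\log(1+\gamma)+\frac{\eta-1-\log\eta}{\beta},\qquad \eta=1-\frac{\beta\gamma}{1+\gamma}>0.\tag{2}$$
*The minimum power over all codes converges to*
$$\frac{\sigma^2}{d}\cdot\frac{\beta\gamma}{(1-\tau^2)\eta-\tau^2\beta\gamma}\tag{3}$$
*if the denominator is positive. If it is negative, the minimum power is at least $\exp(c_0N^{1/3})$ for large $N$.*

Formula (3) is exactly the power in [1, Theorem 6] for $L=1$, except that there $r=\log(1+\gamma)$. At equal power, the best possible code therefore gains precisely $(\eta-1-\log\eta)/\beta$ nats per user over the precoder of [1] in the limit. For $K=N$ and $\tau^2=0.1$, the rate ceiling is $1.82$ bits per user for that precoder and $2.61$ bits for the best code.

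## 3. Quoted results

**(F1) Marton coding [17].** Consider a memoryless broadcast channel, finite-valued variables $U_1,\dots,U_K$, and an input $X$ that is a function of them. The rates
$$[I(U_k;Y_k)-I(U_k;U_1,\dots,U_{k-1})]^+$$
are achievable by codewords whose empirical law is arbitrarily close to that of $X$. By the usual quantization, this extends to Gaussian $U_k$ under a power constraint, and holds conditionally on an i.i.d. state known to all terminals.

**(F2) Perfect CSI [2, 18].** Consider fixed channel matrices $A_k$, Gaussian noise covariances $N_k\succ0$ and weights $\mu_k\ge0$. The largest achievable weighted sum rate under the input covariance constraint $C$ is
$$v(C)=\max_{\pi,\ \sum B_j\preceq C}\ \sum_k\mu_k\log\det\Big(I+\Big(N_k+\sum_{j\text{ after }k}A_kB_jA_k^*\Big)^{-1}A_kB_kA_k^*\Big).$$
The function $v$ is nonnegative, nondecreasing and upper semicontinuous. By time sharing it is concave.

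**(F3) Uplink–downlink duality [19].** Let $\mu_1\ge\dots\ge\mu_K\ge\mu_{K+1}=0$ and $\Pi\succ0$. Then $v^*(\Pi):=\sup_C[v(C)-\operatorname{tr}\Pi C]$ equals
$$\sup_{Q_k\succeq0}\ \sum_k(\mu_k-\mu_{k+1})\log\frac{\det(\Pi+\sum_{j\le k}A_j^*Q_jA_j)}{\det\Pi}-\sum_k\operatorname{tr}N_kQ_k .$$
This is sum-power duality for the channels $N_k^{-1/2}A_k\Pi^{-1/2}$.

**(F4) Mimicking [15, Corollary 3.7 of Brunick–Shreve].** Let $\xi_t=\xi_0+\int_0^t\sigma_u\,dw_u$, with $\sigma$ bounded and adapted. On some filtered probability space there is a continuous process $\hat\xi$ with the following properties. For every $t$, $\hat\xi_t$ has the law of $\xi_t$. The process $\hat\xi-\hat\xi_0$ is a martingale with covariation density $a(t,\hat\xi_t)$, where $a(t,x)=\mathbb E[\sigma_t\sigma_t^*\mid\xi_t=x]$ for almost every $t$.

**(F5) Föllmer's bound [20, Proposition 1].** For a standard complex Brownian motion $w$ and an adapted drift $h$, the relative entropy of the law of $w+\int h\,dt$ with respect to that of $w$ is at most $\mathbb E\int|h_t|^2dt$.

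Our Brownian motions have variance $t$ per complex coordinate. The complex forms of (F4) and (F5) follow by taking real and imaginary parts.

We also need a known separability property [21], whose short proof we include.

**Lemma 5.** *Suppose all $A_k$ and $N_k$ in (F2) are block diagonal. Then $v(C)\le\sum_bv_b(C_b)$, where $C_b$ are the diagonal blocks of $C$ and $v_b$ is the function in (F2) for block $b$.*

*Proof.* For $\Pi=\bigoplus_b\Pi_b\succ0$, Fischer's determinant inequality in (F3) gives $v^*(\Pi)\le\sum_bv_b^*(\Pi_b)$. Hence
$$v(C)\le\sum_b[v_b^*(\Pi_b)+\operatorname{tr}\Pi_bC_b].$$
By Fenchel–Moreau duality, the infimum of the $b$-th term over $\Pi_b\succ0$ is $v_b(C_b)$. ∎

## 4. Making the input regular

In this section we consider $m$ blocks with their states fixed, and put $n=mT$. The matrices $A_k$ and $E_k$ are now block diagonal of size $n\times Nn$. Errors are independent across blocks, so $\Phi_k(C)$ is block diagonal and its $b$-th block depends only on $C_b$.

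Any centered Gaussian matrix can be written as $E=\sum_ig^iG_i$, with fixed matrices $G_i$ and independent $g^i\sim\mathcal{CN}(0,1)$. Then $\Phi(C)=\sum_iG_iCG_i^*$. For our errors, $\sum_iG_i^*G_i\preceq sI$.

Let $X$ be finite-valued with covariance $C$. For any $F$ jointly distributed with $X$, write $C_F=\operatorname{Cov}(X\mid F)$, so that $\mathbb EC_F\preceq C$. Put
$$V=\tfrac13I+\Phi(C),\qquad \Theta_F=V^{-1/2}\big(\tfrac13I+\Phi(C_F)\big)V^{-1/2}.$$

**Definition.** The law of $X$ is *$\kappa$-regular for $\Phi$* if every $F$ satisfies
$$2\,\mathbb E\operatorname{tr}\big(I-\Theta_F^{1/2}\big)\le I(X;F)/\kappa.\tag{4}$$

**Lemma 6.** *Let $X$ be finite-valued, and let $\Psi\ge0$ be a continuous function on positive semidefinite matrices. There is a finite-valued $S$ with $I(X;S)\le\Psi(\operatorname{Cov}X)$ such that each conditional law of $X$ given $S$, with its own covariance $C$, satisfies*
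$$\Psi(C)-\mathbb E\Psi(C_F)\le I(X;F)\quad\text{for every }F.\tag{5}$$

*Proof.* On the simplex of laws on the support of $X$, let $f(p)=\Psi(\operatorname{Cov}_p)-H(p)$. The convex hull of the graph of $f$ is compact. So among the finite decompositions of the law of $X$ as a mixture, one minimizes the average of $f$. Let $S$ be its mixing variable. Comparison with the trivial decomposition gives
$$I(X;S)+\mathbb E\Psi(\operatorname{Cov}(X\mid S))\le\Psi(\operatorname{Cov}X).$$

Suppose (5) failed for a component $p$. The posteriors $p_F$ would satisfy $\mathbb Ep_F=p$ and $\mathbb Ef(p_F)<f(p)$. The point $(p,\mathbb Ef(p_F))$ lies in the same convex hull, so a finite decomposition of $p$ attains it. This contradicts minimality. ∎

**Lemma 7.** *Let $\kappa\ge1$, and let $\chi$ be as in Theorem 1. There is a continuous $\Psi\ge0$, not depending on the states, such that:*

* *(5) implies $\kappa$-regularity for all of $\Phi_1,\dots,\Phi_K$;*
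* *$\mathbb E\Psi(C)\le n\kappa\chi$ for every random $C\succeq0$ with $\mathbb E\operatorname{tr}C\le nP$.*

*Proof in the cellular case.* Put
$$\mathbf Q(C)=\bigoplus_{b,l}3sL\,Q_l(C_b),\qquad \Psi(C)=\kappa\log\det(I+\mathbf Q(C)).$$
The matrix $\mathbf Q(C)$ has size $nL$ and trace $3sL\operatorname{tr}C$. Jensen's inequality gives $\mathbb E\Psi(C)\le n\kappa L\log(1+3sP)\le n\kappa\chi$.

Since $\sum_ls_{lk}\le sL$, we can write $3\Phi_k(C)=\Gamma\mathbf Q(C)\Gamma^*$ with a fixed matrix $\Gamma$ satisfying $\|\Gamma\|\le1$. We claim that
$$f(Q)=\log\det(I+Q)-\log\det(I+\Gamma Q\Gamma^*)$$
is nondecreasing and concave. Let $P_1=(I+Q)^{-1}$ and $P_2=\Gamma^*(I+\Gamma Q\Gamma^*)^{-1}\Gamma$. The inequality $\Gamma(I+Q)\Gamma^*\preceq I+\Gamma Q\Gamma^*$ implies $0\preceq P_2\preceq P_1$. The gradient of $f$ is $P_1-P_2\succeq0$. Its second derivative in a Hermitian direction $H$ is $\operatorname{tr}(P_2H)^2-\operatorname{tr}(P_1H)^2\le0$. This proves the claim.

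Thus $\mathbb Ef(\mathbf Q(C_F))\le f(\mathbf Q(C))$, which rearranges to
$$-\mathbb E\log\det\Theta_F\le\frac{\Psi(C)-\mathbb E\Psi(C_F)}{\kappa}.$$
Now (4) follows from (5) and $2(1-\sqrt x)\le-\log x$.

*Proof in general.* Put $t=3s\kappa$ and $\Psi(C)=\operatorname{tr}\psi(tC)$, where
$$\psi(0)=0,\qquad\psi'(x)=1+\log^+(e/x).$$
The function $\psi$ is concave and increasing, and $\psi(x)\le x(3+\log^+(1/x))$. With $u=3\kappa(1+sP)\ge1$, Jensen's inequality gives
$$\mathbb E\Psi(C)\le Nn\,\psi(u/N)\le nu(3+\log N)=n\kappa\chi.$$
Now assume (5).

*Step 1: $tC\preceq I$.* Let $y$ be a unit eigenvector of $C$ with eigenvalue $\lambda$. Take $F=\sqrt\delta\,y^*X+Z$ with independent $Z\sim\mathcal{CN}(0,1)$. Then $I(X;F)\le\delta\lambda$. Linear estimation of $y^*X$ shows that
$$\operatorname{tr}(C-\mathbb EC_F)\ge\frac{\delta\lambda^2}{1+\delta\lambda}.$$
Since $\psi(x)-x$ is concave and nondecreasing, the left side of (5) is at least $t\operatorname{tr}(C-\mathbb EC_F)$. Hence $t\lambda\le1+\delta\lambda$. Let $\delta\to0$.

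*Step 2: stability of the covariance.* For $0<x\le1$ and $y\ge0$,
$$\psi(x)-\psi(y)-\psi'(x)(x-y)\ge(\sqrt x-\sqrt y)^2.\tag{6}$$
For $y\le e$, the left side is $y\log(y/x)-y+x$, and (6) follows from $\log(y/x)\ge2(1-\sqrt{x/y})$. For $y>e$, the $y$-derivative of the left side is $\log(e/x)\ge1$, which exceeds that of the right side.

Work on the range of $C$, which almost surely contains the range of $C_F$. Let $(x_i,u_i)$ be the eigenpairs of $tC$, and $(y_j,u_j')$ those of $tC_F$. Sum (6) at $(x_i,y_j)$ with weights $|u_i^*u'_j|^2$, and take expectations. Using $\psi'(tC)\succeq I$, $C-\mathbb EC_F\succeq0$ and (5), we get
$$\operatorname{tr}(C-\mathbb EC_F)+\mathbb E\|C^{1/2}-C_F^{1/2}\|_2^2\le I(X;F)/t.\tag{7}$$

*Step 3: passing through $\Phi$.* Define the block row matrix
$$\Gamma(C')=V^{-1/2}\big[\,I/\sqrt3,\ G_1C'^{1/2},\ G_2C'^{1/2},\ \dots\big].$$
Then $\Gamma(C)\Gamma(C)^*=I$ and $\Gamma(C_F)\Gamma(C_F)^*=\Theta_F$. By duality of the trace and operator norms, $\operatorname{Re}\operatorname{tr}\Gamma(C_F)\Gamma(C)^*\le\operatorname{tr}\Theta_F^{1/2}$. Therefore
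$$2\operatorname{tr}(I-\Theta_F^{1/2})\le\operatorname{tr}(I-\Theta_F)+\|\Gamma(C_F)-\Gamma(C)\|_2^2.$$
Since $V^{-1}\preceq3I$ and $\sum G_i^*G_i\preceq sI$, the expectation of the right side is at most $3s$ times the left side of (7). As $t=3s\kappa$, this proves (4). ∎

## 5. For a regular input, the error acts as Gaussian noise

**Lemma 8.** *Let $(U,X)$ be finite-valued. Suppose $X$ has covariance $C$ and is $\kappa$-regular for the map $\Phi$ of a centered Gaussian matrix $E$. Fix $A$ and $\theta,\zeta\in(0,1)$, and let*
$$Y=(A+E)X+Z\in\mathbb C^n,\qquad Y^\circ=AX+Z^\circ .$$
*Here $Z\sim\mathcal{CN}(0,I)$, $Z^\circ\sim\mathcal{CN}\big(0,(1-\theta)(I+\Phi(C))\big)$, and $(U,X),E,Z,Z^\circ$ are independent. Then*
$$I(U;Y,E)\le I(U;Y^\circ)+\frac1\theta\Big[\frac\iota\kappa\log\frac1\zeta+\zeta\big(2n+6\operatorname{tr}\Phi(C)\big)\Big],$$
*where $\iota=H(U)+\log\det\big(I+3ACA^*+3\Phi(C)\big)$.*

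*Proof.* The receivers can subtract the contribution of $\mathbb EX$, so assume $\mathbb EX=0$. Write $G[x]$ for the matrix with columns $G_ix$. Then $G[x]G[x]^*=\Phi(xx^*)$.

*Step 1: generate the error by a Brownian motion.* Let $g_t$ and $w_t$ be standard Brownian motions, and let $Z_0,Z_1\sim\mathcal{CN}(0,I/3)$. Take them independent of each other and of $(U,X)$. Put
$$Y_t=AX+Z_0+G[X]g_t+w_t/\sqrt3,\qquad F_t=(U,g_t,Y_t),\qquad0\le t\le1.$$
We may take $E=\sum_ig_1^iG_i$ and $Y=Y_1+Z_1$.

The additive noise in $Y_t$ has covariance at least $I/3$. The Gaussian maximum-entropy bound therefore gives
$$I(X;F_t)\le H(U)+I(X;Y_t\mid U,g_t)\le\iota.\tag{8}$$
Let $m_t=\mathbb E[X\mid F_t]$ and $\Theta_t=\Theta_{F_t}$. By Bayes' formula these are bounded Borel functions of $(t,F_t)$. We condition only on the current value $F_t$, not on its path.

*Step 2: mimic the pair $(g_t,Y_t)$.* The conditional expectation of its covariation density given $F_t$ is
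$$\begin{pmatrix}I&G[m_t]^*\\G[m_t]&\Phi(m_tm_t^*)+\Phi(C_{F_t})+\frac13I\end{pmatrix}=\Sigma_t\Sigma_t^*,\qquad
\Sigma_t=\begin{pmatrix}I&0\\G[m_t]&V^{1/2}\Theta_t^{1/2}\end{pmatrix}.$$
The unconjugated covariation is zero, and $\Sigma_t$ is invertible.

Apply (F4) separately for each value of $U$, and include $U$ in the initial $\sigma$-field. This gives a process $(U,\hat g_t,\hat Y_t)$ that has the law of $F_t$ at every time $t$. Let $\hat m_t,\hat\Theta_t,\hat\Sigma_t$ be the above functions evaluated along it.

By Lévy's characterization, $\int\hat\Sigma_t^{-1}d(\hat g_t,\hat Y_t)$ is a standard Brownian motion independent of $(U,\hat Y_0)$. Its first component is $\hat g$. Call its second component $\hat w$. Then
$$\hat Y_1=\hat Y_0+V^{1/2}\hat w_1+\Delta_1,\qquad
d\Delta_t=G[\hat m_t]\,d\hat g_t+V^{1/2}(\hat\Theta_t^{1/2}-I)\,d\hat w_t,\quad\Delta_0=0.$$

Let $D_t\succeq0$ be the expected covariation density of $\Delta$. The law of total covariance gives $\mathbb E\Phi(m_tm_t^*)=V^{1/2}(I-\mathbb E\Theta_t)V^{1/2}$. Hence
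$$D_t=V^{1/2}\,\mathbb E\big[I-\Theta_t+(\Theta_t^{1/2}-I)^2\big]V^{1/2}=2V^{1/2}(I-\mathbb E\Theta_t^{1/2})V^{1/2}.$$
In particular, by (4) and (8),
$$\operatorname{tr}(V^{-1}D_t)\le\iota/\kappa,\qquad D_t\preceq2V.\tag{9}$$

*Step 3: write $\Delta_1$ as a drift.* Put $V_t=\frac13I+(1-t)V$ and $h_t=\int_0^tV_u^{-1}d\Delta_u$. Integration by parts gives
$$\Delta_1=\int_0^1V_t\,dh_t=\tfrac13h_1+V\int_0^1h_t\,dt.\tag{10}$$
By Itô's isometry and Fubini's theorem,
$$\mathcal E:=\tfrac13\mathbb E|h_1|^2+\int_0^1\mathbb E\,h_t^*Vh_t\,dt=\int_0^1\operatorname{tr}(V_t^{-1}D_t)\,dt.$$
Use $V_t^{-1}\preceq V^{-1}/(1-t)$ for $t\le1-\zeta$, and $V_t^{-1}\preceq3I$ afterwards. Then (9) gives
$$\mathcal E\le\frac\iota\kappa\log\frac1\zeta+6\zeta\operatorname{tr}V.\tag{11}$$

*Step 4: absorb the drift in a fraction $\theta$ of the noise.* Adjoin an independent $Z_1\sim\mathcal{CN}(0,I/3)$. By adjoining independent copies and rotating, write
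$$\hat w=\sqrt{1-\theta}\,w'+\sqrt\theta\,w'',\qquad Z_1=\sqrt{1-\theta}\,Z'+\sqrt\theta\,Z''.$$
Here $(\hat g,w',w'')$ is a standard Brownian motion, and $Z',Z''$ are independent $\mathcal{CN}(0,I/3)$ vectors. Then $\hat Y_1+Z_1=Y'+Y''$, where
$$Y'=\hat Y_0+\sqrt{1-\theta}\,(V^{1/2}w_1'+Z'),\qquad Y''=\sqrt\theta\,(V^{1/2}w_1''+Z'')+\Delta_1.$$

The pair $(U,Y')$ is independent of $\hat g_1$. It has the law of $U$ together with $AX$ plus independent Gaussian noise of covariance
$$\tfrac13I+(1-\theta)(V+\tfrac13I)\succeq(1-\theta)(I+\Phi(C)).$$
Thus $I(U;Y',\hat g_1)=I(U;Y')\le I(U;Y^\circ)$.

Let $\mathcal G$ consist of $U,\hat Y_0,Z'$ and the entire paths of $\hat g$ and $w'$. If $\mathcal G$ is added to the filtration at time zero, $w''$ remains a Brownian motion and $h$ remains adapted. Extend $w''$ to $[0,2]$ so that $Z''=(w_2''-w_1'')/\sqrt3$.

By (10), $Y''$ is obtained from $\sqrt\theta(V^{1/2}w_1''+Z'')$ by adding to $w''$ the drift
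$$\theta^{-1/2}V^{1/2}h_t\ \text{ on }[0,1],\qquad(3\theta)^{-1/2}h_1\ \text{ on }(1,2].$$
This drift has expected energy $\mathcal E/\theta$. Apply (F5) conditionally on $\mathcal G$. The conditional law of $Y''$ has average relative entropy at most $\mathcal E/\theta$ with respect to one fixed Gaussian law. Hence $I(\mathcal G;Y'')\le\mathcal E/\theta$.

Finally, $(U,\hat g_1,Y'+Y'')$ has the law of $(U,g_1,Y)$, and $(U,Y',\hat g_1)$ is a function of $\mathcal G$. Therefore
$$I(U;Y,E)\le I(U;Y',\hat g_1)+I(U;Y''\mid Y',\hat g_1)\le I(U;Y^\circ)+\mathcal E/\theta.$$
Inequality (11) completes the proof. ∎

## 6. Proofs of Theorem 1 and Corollary 2

### Achievability

This is the standard combination of Costa's construction with the uncorrelated-noise bound [22]. Fix $\omega$ and $(B,\pi)$, and number the users in encoding order. Let $X=\sum_kX_k$ with independent $X_k\sim\mathcal{CN}(0,B_k)$. Put
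$$\Gamma_k=B_kA_k^*(A_kB_kA_k^*+\Xi_k)^{-1},\qquad U_k=X_k+\Gamma_kA_k\sum_{j<k}X_j.$$
The vector $\xi_k=A_k\sum_{j>k}X_j+E_kX+Z_k$ has covariance $\Xi_k$ and is uncorrelated with $X_k$. So
$$U_k-\Gamma_kY_k=X_k-\Gamma_k(A_kX_k+\xi_k)$$
is the error of a linear least-squares estimate of $X_k$. Compute differential entropies on the range of $B_k$. The maximum-entropy bound gives
$$I(U_k;Y_k)-I(U_k;U_1,\dots,U_{k-1})=h(X_k)-h(U_k\mid Y_k)\ge T\rho_k.$$
Now (F1) and time sharing give $\mathcal D(P)\subseteq\mathcal C(P)$.

### Converse

For $\mu\ge0$ and $\nu>0$, let
$$\Omega(\omega;\mu,\nu)=\sup_{B,\pi}\Big[\sum_k\mu_k\rho_k(\omega;B,\pi)-\frac\nu T\sum_k\operatorname{tr}B_k\Big].$$
Enumerate a countable dense set of pairs $(B,\pi)$, starting with $B=0$. Choosing the best of the first $j$ pairs and applying monotone convergence shows that
$$\sup_{(R,P)\in\mathcal D}(\mu\cdot R-\nu P)=\mathbb E\,\Omega(\omega;\mu,\nu).\tag{12}$$
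We will prove that every $R\in\mathcal C(P)$ satisfies
$$\mu\cdot R-\nu P\le\mathbb E\,\Omega(\omega;\mu,\nu)+5K\varepsilon\qquad\text{for all }\mu\in[0,1]^K,\ \nu>0.\tag{13}$$

Take a sequence of codes with rates tending to $R$ and error probability tending to zero. Consider a code with $m$ blocks, and put $n=mT$. Fix the state sequence until Step 3. The input $X$ is then a function of the messages. Write $\bar C$ for its covariance.

*Step 1: apply the perfect-CSI converse.* Choose $\Psi$ by Lemma 7 and $S$ by Lemma 6, generating $S$ from $X$ alone. Let $C_S=\operatorname{Cov}(X\mid S)$. Given $S$, define
$$Y_k^\circ=A_kX+Z_k^\circ,\qquad Z_k^\circ\sim\mathcal{CN}\big(0,(1-\theta)(I+\Phi_k(C_S))\big),$$
with the noise conditionally independent of the messages. For each value $\sigma$ of $S$, put
$$r_k(\sigma)=I(W_k;Y_k^\circ\mid S=\sigma)-I(W_k;W_{<k}\mid S=\sigma).$$

Regard all $m$ blocks as one letter of this Gaussian channel, and center $X$. By (F1), the rates $r_k(\sigma)^+$ are achievable under the covariance constraint $(1+\delta)C_\sigma$, for every $\delta>0$. So (F2) and Lemma 5 give
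$$\sum_k\mu_kr_k(\sigma)\le\sum_bv_b(C_{\sigma,b}).$$
If $\sum_jB_j\preceq C_{\sigma,b}$, the noise-plus-interference matrix in $v_b$ is at least $(1-\theta)\Xi_k$. Each log-determinant in $v_b$ is therefore at most $T\rho_k+T\log\frac1{1-\theta}$. Averaging over $S$ yields
$$\sum_k\mu_k\mathbb Er_k(S)\le T\sum_b\Omega(\omega_b;\mu,\nu)+\nu\operatorname{tr}\bar C+nK\log\frac1{1-\theta}.\tag{14}$$

*Step 2: compare with the true rates.* The messages are independent, so
$$H(W_k)-\mathbb Er_k(S)=I(W_k;S\mid W_{<k})+H(W_k\mid Y_k^\circ,S).$$
Both terms on the right are nonnegative. The first terms sum over $k$ to $I(X;S)\le\Psi(\bar C)$.

For the second term, apply Lemma 8 conditionally on $S$, with $U=W_k$. Put
$$\ell_k=\log\det\big(I+3A_k\bar CA_k^*+3\Phi_k(\bar C)\big).$$
Concavity of $\log\det$ and $\mathbb EC_S\preceq\bar C$ give $H(W_k\mid Y_k^\circ,S)\le H(W_k\mid Y_k,E_k)+\delta_k$, where
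$$\delta_k=\frac1\theta\Big[\frac{H(W_k)+\ell_k}{\kappa}\log\frac1\zeta+\zeta(2n+6s\operatorname{tr}\bar C)\Big].$$
Together with (14), this gives
$$\sum_k\mu_kH(W_k)\le T\sum_b\Omega(\omega_b;\mu,\nu)+\nu\operatorname{tr}\bar C+nK\log\frac1{1-\theta}+\Psi(\bar C)+\sum_k\big[H(W_k\mid Y_k,E_k)+\delta_k\big].\tag{15}$$
The variable $S$ no longer appears, so it need not be chosen measurably in the states.

*Step 3: average over the states.* We have $\mathbb E\operatorname{tr}\bar C\le nP$, and hence $\mathbb E\Psi(\bar C)\le n\kappa\chi$. By Fano's inequality, the conditional entropies in (15) average to $o(n)$.

Let $p_b=\operatorname{tr}\bar C_b/T$. Fischer's and Jensen's inequalities give
$$\frac1K\sum_k\ell_k\le T\sum_b\log\big(1+3\alpha(\omega_b)p_b\big)\le T\sum_b\big[\log(1+3\alpha(\omega_b)P)+\log(1+p_b/P)\big].$$
The expectation of the right side is at most $n\log(2+6\alpha P)\le n\Lambda$. Fano's inequality and the maximum-entropy bound also give $H(W_k)\le\mathbb E\ell_k+o(n)$.

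Take $\zeta=e^{-\Lambda}$, so that $\zeta(2+6sP)\le1/K$. Average (15), divide by $n$ and pass to the limit:
$$\mu\cdot R-\nu P-\mathbb E\Omega\le\kappa\chi+\frac1\theta\Big(\frac{2K\Lambda^2}{\kappa}+1\Big)+K\log\frac1{1-\theta}.$$
Since $\chi\ge1$ and $\Lambda\ge\log2$, the assumption $\varepsilon\le1/2$ forces $K\ge4$, and so $\Lambda>1$. Choose $\theta=\varepsilon$ and $\kappa=\Lambda^2/\varepsilon^2\ge1$. The right side is at most
$$K\varepsilon+2K\varepsilon+\tfrac12K\varepsilon+\tfrac32K\varepsilon=5K\varepsilon.$$
This proves (13).

*Step 4: separation.* Consider the pairs $(\tilde R,\tilde P)$ such that $\tilde R\le R''+x$ for some $(R'',\tilde P)\in\mathcal D$ and some $x\ge0$ with $\sum x_k\le5K\varepsilon$. They form a closed convex set.

If $(R,P)$ were outside this set, a functional $\mu\cdot\tilde R-\nu\tilde P$ with $\mu\ge0$ and $\nu\ge0$ would separate it strictly. Since $\tilde P\ge0$, a small perturbation makes $\nu>0$. We have $\mu\ne0$ because the set contains $(0,0)$, so we may scale to $\max_k\mu_k=1$. This contradicts (12) and (13).

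Thus $R\le R''+x$ with $R''\in\mathcal D(P)$, and $R'=\min(R,R'')$ proves the theorem. ∎

### Proof of Corollary 2

Replace each $B_k$ by its compression to the antennas serving user $k$. The matrix $A_jB_kA_j^*$ is unchanged if users $j$ and $k$ share a base station, and becomes zero otherwise. Neither $\Phi_j(B_k)$ nor $\operatorname{tr}B_k$ increases. So no rate decreases and the power does not increase.

In the achievability scheme, $U_k$ now involves only signals of its own base station. Given $\omega$, the variables of different base stations are independent. Each can therefore run its own encoder, with the other cells' signals acting as noise. ∎

## 7. Proofs of Theorem 3 and Corollary 4

*Step 0: reduction to $T=1$.* Suppose $L=1$, and let $C=\sum_kB_k$. A unitary change of basis in time preserves rates and power, so we may assume that $Q_1(C)$ is diagonal. The channel with noise covariances $I+s_{1k}Q_1(C)$ is then a product of $T$ channels. The $t$-th has noise variances $1+s_{1k}\operatorname{tr}C_t$.

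Lemma 5 shows that $\Omega$ is at most its value for $T=1$. Repeating a one-symbol strategy gives the reverse inequality. By (12), $\mathcal D$ does not depend on $T$. We may therefore compute $\mathcal D$ with $T=1$ in both cases of the theorem.

*Step 1: fixed noise levels and power prices.* Write $c(k)$ for the class of user $k$, and give that user weight $\mu_{c(k)}/M$. For $\lambda\in\mathbb R_+^K$, put
$$\Upsilon_j=\operatorname{diag}(q)\otimes I_M+\frac1M\sum_{c(k)\le j}\lambda_ka_ka_k^*,\qquad
F_M(\lambda,q)=\sum_j(\mu_j-\mu_{j+1})\Big[\frac1M\log\det\Upsilon_j-\sum_l\log q_l\Big].$$
Fix noise variances $z_c$, and charge $q_l$ per unit of power at base station $l$. By (F3), the best weighted rate minus power cost is
$$G_M(q,z)=\sup_{\lambda\ge0}\Big[F_M(\lambda,q)-\frac1M\sum_kz_{c(k)}\lambda_k\Big].$$

We use two standard deterministic equivalents [10, 23]. For $\lambda$ constant on classes, almost surely:

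* the $j$-th bracket in $F_M$ converges to the $j$-th minimum in (1);
* uniformly over users in class $c\le j$, we have $a_k^*\Upsilon_j^{-1}a_k/M\to u/(1+\lambda_cu)$, where $u=\sum_l\hat s_{lc}\eta_l/q_l$ at the minimizer.

The minimizer is unique by strict convexity in $\log\eta$, and its stationarity equations are the fixed-point equations of those references. By the envelope theorem, the second statement gives $M\,\partial_kF_M\to\partial_cF/\beta_c$, uniformly over users $k$ in class $c$.

Restricting to class-constant $\lambda$ gives $\liminf G_M\ge G$. For the reverse bound, let $\lambda^\star$ attain $G(q,z-\delta\mathbf1)$, with $\delta>0$ small. Its optimality conditions say that $\partial_cF(\lambda^\star)\le\beta_c(z_c-\delta)$, with equality when $\lambda_c^\star>0$. So eventually $M\partial_kF_M(\lambda^\star)\le z_{c(k)}$ for all $k$. Concavity of $F_M$ in $\lambda$ then yields
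$$G_M(q,z)\le F_M(\lambda^\star,q)-\sum_k\lambda_k^\star\partial_kF_M(\lambda^\star,q)\longrightarrow G(q,z-\delta\mathbf1).$$
Letting $\delta\to0$ gives $G_M\to G$ almost surely. The convergence is locally uniform in $q$, because $G_M$ is convex in $q$.

*Step 2: optimization over the powers.* Write $|p|=\sum_lp_l$. By concavity in (F2), the best weighted rate with noise $z(p)$ and base-station powers at most $p$ is
$$w_M(p)=\inf_q[G_M(q,z(p))+q\cdot p].$$
The function $G_M$ is nonnegative and nonincreasing in $q$. For fixed $p>0$, we can thus restrict $q$ to a bounded set, and then to $q\ge\delta\mathbf1$ at a cost of at most $\delta|p|$. So $w_M(p)$ converges almost surely to the same expression with $G$ in place of $G_M$.

For these weights and $\nu=1$, the quantity (12) equals
$$\Omega_M(\mu)=\mathbb E\sup_p[w_M(p)-|p|].$$
We have $w_M(p)\le\text{const}\cdot\log(1+\varrho_M|p|)$, where $\varrho_M=\max_k|a_k|^2/K$ is almost surely bounded in $M$ and has bounded second moments. This confines the supremum to a bounded set and gives uniform integrability.

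Rounding $p$ up to the grid $\{\delta,2\delta,\dots\}^L$ multiplies each noise variance by at most $1+sL\delta$. It therefore costs $O(\delta)$, uniformly in $M$. Only finitely many grid points matter, so $\Omega_M(\mu)\to\Omega_\infty(\mu)$.

*Step 3: proof of part 1.* Let $P_M^{\mathcal D}(r)$ be the least power for class rates $r$ in $\mathcal D$, set to $+\infty$ outside $\mathbb R_+^J$. The set $\mathcal D$ is convex and invariant under permutations within classes. So the convex conjugate of $P_M^{\mathcal D}$ is $y\mapsto\Omega_M\big((y_c^+/\beta_c)_c\big)$.

These finite convex functions converge pointwise. Their conjugates therefore epi-converge, and converge pointwise on the interior of the limiting domain [24, Theorems 7.17 and 11.34]. Thus $P_M^{\mathcal D}(r)\to P_\infty(r)$ on the interior of $\mathcal F$, and
$$r_M\to r\quad\Longrightarrow\quad\liminf P_M^{\mathcal D}(r_M)\ge P_\infty(r).\tag{16}$$

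Let $r$ be interior to $\mathcal F$. Then $P_M(r)\le P_M^{\mathcal D}(r)$ is bounded. Apply Theorem 1 at power $P_M(r)+1/M$, where $\varepsilon\to0$, and average $R'$ within classes. This gives $r_M\to r$ with $P_M^{\mathcal D}(r_M)\le P_M(r)+1/M$. Part 1 follows from (16).

*Step 4: proof of part 2.* Suppose $P_M(r)<\exp(c_0M^{1/3})$ along a subsequence. At this power, the cellular bound in Theorem 1 has $\varepsilon=O(c_0)$ for large $M$. So for small $c_0$, class rates within $O(c_0)$ of $r$ belong to $\mathcal D$ at that power.

Fix $p_0>0$. Whenever a strategy uses total power $p>p_0$, multiply its covariances by $p_0/p$. Before scaling, each user's error term has variance at least $s_{\min}p$, where $s_{\min}=\min s_{lc}>0$. Each rate therefore falls by at most $\log(1+1/(s_{\min}p_0))$.

Thus $\mathcal D(p_0)$ contains class rates within $O(c_0+1/p_0)$ of $r$. By (16), their limit points lie in $\mathcal F$. For small $c_0$ and large $p_0$, this contradicts $r\notin\overline{\mathcal F}$. ∎

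### Proof of Corollary 4

For $L=J=1$ we have $F(\lambda,q)=\mu\mathcal V(\lambda/q)$, where
$$\mathcal V(x)=\min_\eta\{\beta\log(1+x\hat s\eta)+\eta-1-\log\eta\}.$$
This function is strictly increasing, and it is concave because it is a limit of log-determinants. Eliminating $\lambda$ and $q$ by concave duality gives
$$\Omega_\infty(\mu)=\sup_p[\mu\mathcal V(x(p))-p],\qquad x(p)=\frac p{\beta(1+sp)}.$$
The function $\mathcal V(x(p))$ is also concave and strictly increasing. So $P_\infty(r)$ is the solution $p$ of $\mathcal V(x(p))=\beta r$, and is infinite if there is none.

At the minimizing $\eta$, put $\gamma=x\hat s\eta$. Stationarity gives $\eta=1-\beta\gamma/(1+\gamma)$, and $\mathcal V=\beta r$ becomes (2). Solving $x(p)=\gamma/(\hat s\eta)$ gives $p=\beta\gamma/(\hat s\eta-s\beta\gamma)$, which is (3). A negative denominator means that $x>\sup_px(p)$, so $r\notin\overline{\mathcal F}$. Theorem 3 gives both assertions. ∎

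## 8. Scope of the result

Growth conditions of the kind in Theorem 1 are necessary. In the following examples $T=1$, $s=1$ and all $A_k=0$, so that $\mathcal D(P)=\{0\}$.

* **Power and number of base stations.** Let $N=K=P$, and let user $k$ hear only antenna $k$, through a unit Rayleigh fade. Every user achieves a fixed positive rate. So the general bound cannot vanish for $sP$ of order $K$, nor the cellular bound for $L$ of order $K$.
* **Number of antennas.** Let $P=1$, and use $N=2^K$ antennas, one heard by each subset of the users. By activating one antenna at a time, the transmitter runs a separate on–off channel to every user. Again every user achieves a fixed positive rate. So the general bound cannot vanish for $\log N$ of order $K$.

The gap must also be averaged over users, since a single user can be served at a positive rate without any transmitter CSI.

I do not claim that the exponent $1/3$ is optimal, and the explicit constant is useful only for very large $K$. The results assume Gaussian errors and no feedback. The remaining configuration of [1], with cross-cell CSI but no message sharing, lies between the two configurations treated here. Its capacity is not determined by these results.

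## References

1. L. Sanguinetti, R. Couillet, M. Debbah, "Large system analysis of base station cooperation for power minimization," arXiv:1509.00731.
2. H. Weingarten, Y. Steinberg, S. Shamai, "The capacity region of the Gaussian multiple-input multiple-output broadcast channel," *IEEE Trans. Inf. Theory* 52(9), 2006.
3. A. Lapidoth, S. Shamai, M. Wigger, "On the capacity of fading MIMO broadcast channels with imperfect transmitter side-information," arXiv:cs/0605079.
4. A. G. Davoodi, S. A. Jafar, "Aligned image sets under channel uncertainty," arXiv:1403.1541.
5. A. G. Davoodi, B. Yuan, S. A. Jafar, "GDoF of the MISO BC: bridging the gap between finite precision and perfect CSIT," arXiv:1602.02203.
6. A. Bennatan, D. Burshtein, "On the fading paper achievable region of the fading MIMO broadcast channel," arXiv:cs/0610021.
7. I. Bergel, Y. Perets, S. Shamai, "Uplink downlink rate balancing and throughput scaling in FDD massive MIMO systems," arXiv:1507.03762.
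8. Y. Mao, B. Clerckx, "Beyond dirty paper coding for multi-antenna broadcast channel with partial CSIT: a rate-splitting approach," arXiv:1912.05409.
9. G. Caire, "On the ergodic rate lower bounds with applications to massive MIMO," arXiv:1705.03577.
10. S. Wagner, R. Couillet, M. Debbah, D. Slock, "Large system analysis of linear precoding in correlated MISO broadcast channels under limited feedback," *IEEE Trans. Inf. Theory* 58(7), 2012.
11. R. Zakhour, S. Hanly, "Base station cooperation on the downlink: large system analysis," *IEEE Trans. Inf. Theory* 58(4), 2012.
12. L. Miretti, R. Cavalcante, E. Björnson, S. Stańczak, "UL-DL duality for cell-free massive MIMO with per-AP power and information constraints," arXiv:2301.06520.
13. H. Huh, G. Caire, S.-H. Moon, Y.-T. Kim, I. Lee, "Multi-cell MIMO downlink with cell cooperation and fair scheduling: a large-system limit analysis," arXiv:1006.2162.
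14. R. Eldan, "Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation," arXiv:1811.11530; A. El Alaoui, A. Montanari, "An information-theoretic view of stochastic localization," arXiv:2109.00709.
15. I. Gyöngy, "Mimicking the one-dimensional marginal distributions of processes having an Itô differential," *Probab. Theory Related Fields* 71, 1986; G. Brunick, S. Shreve, "Mimicking an Itô process by a solution of a stochastic differential equation," *Ann. Appl. Probab.* 23(4), 2013.
16. R. Eldan, D. Mikulincer, A. Zhai, "The CLT in high dimensions: quantitative bounds via martingale embedding," arXiv:1806.09087.
17. K. Marton, "A coding theorem for the discrete memoryless broadcast channel," *IEEE Trans. Inf. Theory* 25(3), 1979; A. El Gamal, Y.-H. Kim, *Network Information Theory*, Cambridge, 2011, Chapters 7–9.
18. C. Hellings, L. Weiland, W. Utschick, "Optimality of proper signaling in Gaussian MIMO broadcast channels with shaping constraints," *Proc. ICASSP*, 2014.
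19. S. Vishwanath, N. Jindal, A. Goldsmith, "Duality, achievable rates, and sum-rate capacity of Gaussian MIMO broadcast channels," *IEEE Trans. Inf. Theory* 49(10), 2003.
20. J. Lehec, "Representation formula for the entropy and functional inequalities," arXiv:1006.3028.
21. C. Hellings, W. Utschick, "Separability of parallel Gaussian MIMO broadcast channels with shaping constraints," IEEE conference paper, 2015.
22. M. Costa, "Writing on dirty paper," *IEEE Trans. Inf. Theory* 29(3), 1983; M. Médard, "The effect upon channel capacity in wireless communications of perfect and imperfect knowledge of the channel," *IEEE Trans. Inf. Theory* 46(3), 2000.
23. W. Hachem, P. Loubaton, J. Najim, "Deterministic equivalents for certain functionals of large random matrices," *Ann. Appl. Probab.* 17(3), 2007.
24. R. T. Rockafellar, R. J.-B. Wets, *Variational Analysis*, Springer, 1998.
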